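\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{cite,microtype,tikz}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref,aliascnt}

\newtheorem{theorem}{Theorem}[section]
\newaliascnt{lemma}{theorem}
\newtheorem{lemma}[lemma]{Lemma}
\aliascntresetthe{lemma}
\providecommand{\lemmaautorefname}{Lemma}

\title{A Short Proof that Graphs of Stably Matchable Pairs\\ are Hard to Recognize}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Eppstein's theorem that recognizing the graphs of stably matchable pairs is NP-complete, even for planar bipartite graphs of maximum degree three. We describe these graphs by assignments of time intervals to their edges, and then reduce from acyclic 2-coloring of planar directed graphs. The reduction replaces each vertex by a cycle and each arc by three edges.
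\end{abstract}

\section{Introduction}

In the stable matching problem of Gale and Shapley~\cite{GS}, students and residencies each rank their acceptable partners on the other side. The goal is to pair them so that no student and residency would both gain by leaving their assignments for each other. There may be many ways to do this. Their union is a bipartite graph, the \emph{graph of stably matchable pairs} of the instance. We call a graph \emph{realizable} if it arises in this way from some choice of preferences.

Eppstein~\cite{Epp} proved that realizability is NP-complete, even for graphs that are planar and \emph{subcubic} (of maximum degree at most three). His proof rests on the theory of rotations in the lattice of stable matchings. It reduces from monotone planar 2-in-4-SAT, using term, connector, switch, fuse, not-all-equal, inverter, and insulator gadgets, and it assembles each clause from several layers of them. How much of this machinery does the theorem need? We show that one gadget is enough, and that rotations can be avoided.

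\subsection{New results}

Our contribution is a new proof of Eppstein's theorem, stated here as \autoref{thm:npc}. It has the following parts.
\begin{itemize}
\item In \autoref{sec:prelim} we show by counting that a bipartite graph is realizable exactly when its edges can be given time intervals that partition the time line at every non-isolated vertex (\autoref{lem:schedule}).
\item In \autoref{sec:hardness} we transform a planar directed graph $D$ into a planar subcubic bipartite graph that is realizable exactly when the vertices of $D$ can be split into two acyclic sets. The analysis of its one gadget consists of two chains of equalities and inequalities (\autoref{lem:gadget}).
\end{itemize}
The problem of splitting $D$ is already known to be NP-complete. We include a short proof of this too (\autoref{lem:coloring}), so that the only result we use without proof is the NP-completeness of not-all-equal satisfiability~\cite{Sch}.

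\subsection{Related work}

The only earlier proof that we know is Eppstein's, and we borrow several ideas from it. He uses degree-two vertices to force edges into the first or last stable matching, and he makes a bad truth assignment fail by creating a cycle in an ordering. Our gadget is a relative of his fuse gadget, a subdivided ladder whose behavior depends on whether its two ends are in the same state. The concentric cycles in \autoref{lem:coloring} are his nested clause construction, moved to a setting where it needs no supporting gadgets. What is new is that a single small ladder simulates an arc of a directed graph, so that the two ways to alternate around a cycle can serve directly as the two colors of a vertex.

\autoref{lem:opposition} is classical. It combines the rural hospitals theorem~\cite{MW,Roth} with the opposition of interests between the two sides~\cite{Knu,GI}. The stacking of intervals in \autoref{lem:schedule} comes from the work of Teo and Sethuraman on fractional stable matchings~\cite{TS}, and Eppstein's exponential-time recognition algorithm uses an equivalent description by sequences of perfect matchings. Acyclic coloring of directed graphs was introduced by Neumann-Lara~\cite{NL}. Bokal et al.~\cite{BFJKM} proved it NP-complete for two colors, and a proof for planar directed graphs appears in Aboulker et al.~\cite{AHKR}.

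\section{Preliminaries}
\label{sec:prelim}

An \emph{instance} is a bipartite graph of mutually acceptable student--residency pairs, in which each vertex has a strict preference ordering of its incident edges. A matching $M$ in this graph is \emph{stable} if every edge $e\notin M$ has an endpoint that is matched in $M$ by an edge it prefers to $e$. The graph of stably matchable pairs is obtained by deleting the edges that belong to no stable matching.

\begin{lemma}
\label{lem:opposition}
Any two stable matchings $M$ and $M'$ of an instance cover the same vertices. Each edge $e\in M'\setminus M$ has exactly one endpoint that prefers its edge in $M$ to $e$.
\end{lemma}

\begin{proof}
Let $H$ be the symmetric difference of $M$ and $M'$. If $H$ has $n_1$ vertices of degree one and $n_2$ of degree two, then it has $n_2+n_1/2$ edges. Let each degree-two vertex mark the less preferred of its two edges in $H$. Every edge of $H$ receives a mark, by the stability of the matching that omits it. There are only $n_2$ marks, so $n_1=0$ and every edge receives exactly one. These are the two claims.
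\end{proof}

By an \emph{interval} we mean a set $\{t\in\mathbb{R}\mid \alpha\le t<\beta\}$ with $-\infty\le\alpha<\beta\le\infty$. A \emph{schedule} for a graph assigns an interval to each edge so that, at every non-isolated vertex, the intervals of the incident edges partition $\mathbb{R}$.

\begin{lemma}
\label{lem:schedule}
A bipartite graph $G$ is realizable if and only if it has a schedule.
\end{lemma}

\begin{proof}
Given a schedule, take the edges of $G$ as the acceptable pairs. Let students prefer earlier intervals and let residencies prefer later ones. For each $t$, the edges whose intervals contain $t$ form a matching $M_t$ that covers all non-isolated vertices. The interval of any other edge lies either before $t$, in which case its residency prefers $M_t$, or after $t$, in which case its student does. Thus each $M_t$ is stable. Every edge belongs to some $M_t$, so this instance realizes $G$.

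Conversely, suppose that $G$ is realized by an instance with $k$ stable matchings. By \autoref{lem:opposition}, each of them covers every non-isolated vertex of $G$. For an edge $e$ of $G$ with student $s$ and residency $r$, let $m(e)\ge 1$ count the stable matchings that contain $e$, and let $\ell(e)$ count those that give $s$ a better edge than $e$. By \autoref{lem:opposition}, $\ell(e)$ also counts those that give $r$ a worse edge than $e$. Therefore the intervals $[\ell(e),\ell(e)+m(e))$ partition $[0,k)$ at each non-isolated vertex, running from best to worst at a student and from worst to best at a residency. Replacing the endpoints $0$ and $k$ by $-\infty$ and $\infty$ gives a schedule.
\end{proof}

\section{Hardness}
\label{sec:hardness}

An \emph{acyclic 2-coloring} of a directed graph colors its vertices with two colors so that no directed cycle is monochromatic. Our directed graphs have no loops, but they may contain \emph{digons}, pairs of opposite arcs. A digon is a directed cycle, so its two vertices must have different colors.

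\subsection{Acyclic coloring}

Readers who accept the following known result can skip its proof.

\begin{lemma}[see \cite{AHKR}]
\label{lem:coloring}
It is NP-hard to test whether a planar directed graph has an acyclic 2-coloring.
\end{lemma}

\begin{proof}
We reduce from NAE3SAT, the NP-complete problem of finding a truth assignment that gives each of a list of three-literal clauses both a true and a false literal~\cite{Sch}. Draw the graph that has an edge for each occurrence of a variable in a clause, with polynomially many crossings and only two edges through each crossing. Follow each edge from its variable to its clause, inserting a new variable just after each crossing. Make each crossing into a constraint, requiring variables on opposite sides of it to be equal. We now have an equivalent system of variables and constraints (clauses and crossings) whose incidence graph is drawn without crossings. Each constraint has $k\in\{3,4\}$ edges and forbids certain strings in $\{0,1\}^k$ as the values of the variables on these edges. Whenever it forbids a string, it also forbids the complementary string.

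Around each constraint, draw concentric directed cycles, one \emph{ring} for each forbidden string $\alpha$. The ring for $\alpha$ has $k$ vertices, at the points where it meets the $k$ edges, and we label its vertex on the $i$th edge by $\alpha_i$. Erase everything inside the innermost ring, and label every variable vertex by $0$. Each edge of the incidence graph has now become a path of labeled vertices starting at a variable. Replace each step of this path by a digon if its two labels differ, and by a path of two digons if they agree. The result is a planar directed graph of polynomial size.

Write the colors as $0$ and $1$. Each truth assignment to the variables extends uniquely to a coloring in which the digons on these paths are bichromatic: a vertex labeled $\lambda$, on a path from a variable with value $z$, gets color $z+\lambda \bmod 2$. In such a coloring, the only directed cycles that can be monochromatic are the rings. The ring for $\alpha$ is monochromatic exactly when the variables of its constraint spell $\alpha$ or its complement. Hence the coloring is acyclic exactly when the assignment satisfies every constraint.
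\end{proof}

\subsection{The arc gadget}

Let $D$ be a directed graph embedded in the plane, with no isolated vertices. We construct an undirected graph $G(D)$ as follows. Replace each vertex $v$ by a cycle $C_v$ made of 12-edge paths, called \emph{segments}, one for each arc entering or leaving $v$, in the cyclic order of these arcs. Number the vertices of each segment clockwise from $0$ to $12$, so that vertex $12$ of one segment is vertex $0$ of the next. For each arc $u\to v$, with segments $p_0\dots p_{12}$ in $C_u$ and $q_0\dots q_{12}$ in $C_v$, add the three \emph{cross edges}
\[
p_1p_{10},\qquad p_4q_7,\qquad p_7q_4.
\]
The two segments and three cross edges form the \emph{arc gadget} of $u\to v$, shown in \autoref{fig:gadget}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=0.95cm,y=1cm,
  stu/.style={circle,draw,fill=black,inner sep=1.8pt},
  res/.style={circle,draw,fill=white,inner sep=1.8pt}]
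\draw (0,0)--(12,0);
\draw (-1,2)--(11,2);
\draw[line width=1.6pt] (4,0)--(4,2) (7,0)--(7,2);
\draw[line width=1.6pt,rounded corners=8pt] (1,0)--(1,-1.1)--(10,-1.1)--(10,0);
\foreach \i in {0,2,...,12} {\node[stu] at (\i,0) {}; \node[stu] at (11-\i,2) {};}
\foreach \i in {1,3,...,11} {\node[res] at (\i,0) {}; \node[res] at (11-\i,2) {};}
\foreach \i in {0,1,10,12} {\node at (\i,0.35) {$p_{\i}$};}
\foreach \i in {4,7} {\node at (\i,-0.38) {$p_{\i}$};}
\foreach \i in {0,4,7,12} {\node at (11-\i,2.35) {$q_{\i}$};}
\node at (0.5,-0.35) {$a$};
\node at (2.5,-0.35) {$b$};
\node at (5.5,-0.35) {$c$};
\node at (8.5,-0.35) {$b'$};
\node at (11,-0.35) {$a'$};
\node at (9,1.65) {$x$};
\node at (5.5,1.65) {$y$};
\node at (1.5,1.65) {$x'$};
\node at (12.9,0) {$C_u$};
\node at (12.9,2) {$C_v$};
\end{tikzpicture}
\caption{The gadget for an arc $u\to v$, with the cross edges drawn thick. The interior of $C_u$ is below the lower path, and the interior of $C_v$ is above the upper path. The letters $a,b,c,b',a'$ and $x,y,x'$ are the times of the subpaths that they label.}
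\label{fig:gadget}
\end{figure}

The graph $G(D)$ is subcubic because the cross edges are disjoint. It is bipartite because every edge joins an even-numbered vertex to an odd-numbered one. To see that it is planar, thicken each vertex $v$ of $D$ to a disk bounded by $C_v$, and each arc to a narrow band attached between vertices $4$ and $7$ of its two segments. Because both segments are numbered clockwise, the sides of the band join $p_4$ to $q_7$ and $p_7$ to $q_4$. Each edge $p_1p_{10}$ can be drawn inside its disk, alongside its own segment.

In a schedule, call an edge \emph{early} if its interval is $(-\infty,t)$ and \emph{late} if its interval is $[t,\infty)$, and in both cases call $t$ its \emph{time}. A degree-two vertex has an early edge and a late edge with equal times. A degree-three vertex has an early edge, a late edge with a strictly greater time, and a third edge that fills the gap between them. Every edge of a cycle $C_v$ has a degree-two endpoint, so it is early or late, and the gaps must be filled by the cross edges. Therefore, a schedule for $G(D)$ is the same thing as a choice of a type (early or late) and a time for each edge of the cycles $C_v$, such that:
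\begin{enumerate}
\item[(1)] Early and late edges alternate around each cycle $C_v$.
\item[(2)] Two edges that meet at a degree-two vertex have the same time.
\item[(3)] The two endpoints of each cross edge have the same pair $(t,t')$ of early and late times, and $t<t'$.
\end{enumerate}

Segments have even length, so condition~(1) leaves two choices for $C_v$. Either every segment starts with an early edge, and we call $v$ \emph{red}, or every segment starts with a late edge, and we call $v$ \emph{blue}. By condition~(2), the edges of an arc gadget have eight times, one for each subpath into which the cross edges cut its segments. In order along the segments, we denote these by $a,b,c,b',a'$ in $C_u$ and by $x,y,x'$ in $C_v$.

\begin{lemma}
\label{lem:gadget}
Fix the colors of $u$ and $v$ and the outer times $a,a',x,x'$ in the gadget for $u\to v$. The inner times $b,c,b',y$ can be chosen so that its three cross edges obey condition~\textup{(3)} if and only if $a=a'$, $x=x'$, and one of the following holds:
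\begin{itemize}
\item $u$ and $v$ are both red and $a<x$,
\item $u$ and $v$ are both blue and $a>x$, or
\item $u$ and $v$ have different colors.
\end{itemize}
\end{lemma}

\begin{proof}
Exchanging early with late and negating all times swaps the two colors, and preserves both condition~(3) and the conditions of the lemma. We may therefore assume that $u$ is red, so that $p_ip_{i+1}$ is early exactly when $i$ is even. The pairs of early and late times at the degree-three vertices are then as follows.
\[
\begin{array}{c|cc|cc|cc}
 & p_1 & p_{10} & p_4 & q_7 & p_7 & q_4\\ \hline
v\text{ red}  & (a,b) & (a',b') & (c,b) & (y,x') & (c,b') & (y,x)\\
v\text{ blue} & (a,b) & (a',b') & (c,b) & (x',y) & (c,b') & (x,y)
\end{array}
\]
Condition~(3) says that the two pairs belonging to each cross edge are equal and increasing. Reading across the rows, it becomes
\begin{align*}
a=a' \;<\; b=b'=x=x' \;>\; c=y &\qquad\text{if $v$ is red,}\\
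a=a' \;<\; b=b'=y \;>\; c=x=x' &\qquad\text{if $v$ is blue.}
\end{align*}
Both lines require $a=a'$ and $x=x'$. Given these equalities, the first line has a solution exactly when $a<x$ (take $c=x-1$), and the second always has one (take $b=\max\{a,x\}+1$).
\end{proof}

\subsection{The overall reduction}

\begin{theorem}[Eppstein~\cite{Epp}]
\label{thm:npc}
Testing whether a bipartite graph is the graph of stably matchable pairs of some instance is NP-complete, and remains NP-complete for planar subcubic bipartite graphs.
\end{theorem}

\begin{proof}
By \autoref{lem:schedule}, the problem is to test for a schedule. Only the relative order of the interval endpoints matters, so for a graph with $m$ edges we may take the finite endpoints from $\{1,\dots,2m\}$. Such a schedule can be checked in polynomial time, and so the problem is in NP.

For hardness, we reduce from the problem of \autoref{lem:coloring}. Given a planar directed graph $D$, delete its isolated vertices, embed it in the plane, and construct $G(D)$. This takes polynomial time and produces a planar subcubic bipartite graph. We claim that $G(D)$ has a schedule if and only if $D$ has an acyclic 2-coloring.

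Suppose that $G(D)$ has a schedule, and color the vertices of $D$ red and blue as above. By \autoref{lem:gadget}, the first and last edges of each segment have equal times. By condition~(2), so do the last edge of a segment and the first edge of the next. Thus all segments of $C_v$ begin and end with a common time $t(v)$. By \autoref{lem:gadget} again, $t$ strictly increases along arcs between red vertices and strictly decreases along arcs between blue vertices. No directed cycle can be monochromatic.

Conversely, suppose that $D$ has an acyclic 2-coloring by red and blue. Topologically sort each color class to obtain numbers $t(v)$ that strictly increase along arcs between red vertices and strictly decrease along arcs between blue vertices. Alternate the edges of each cycle $C_v$ according to the color of $v$, satisfying condition~(1). In the gadget for each arc $u\to v$, set $a=a'=t(u)$ and $x=x'=t(v)$, and use \autoref{lem:gadget} to choose inner times satisfying condition~(3). Condition~(2) holds within each segment by construction, and it holds where two segments of $C_v$ meet because both edges there have time $t(v)$. This gives a schedule.
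\end{proof}

\section{Conclusions and open problems}

We have proved that graphs of stably matchable pairs are hard to recognize by simulating an arc of a directed graph with three edges. Replacing each edge of the cycles $C_v$ by a long path of odd length preserves bipartiteness and does not change whether conditions (1)--(3) can be met. The same proof therefore applies to planar subcubic bipartite graphs whose girth exceeds any fixed bound.

Degree-two vertices are essential to any subcubic reduction, because every cubic bipartite graph is realizable~\cite{Epp}. Our reduction uses many of them. Is the recognition problem for subcubic graphs fixed-parameter tractable in the number of degree-two vertices? It would also be of interest to know whether schedules can help with Eppstein's question about the complexity of recognition for series-parallel graphs of unbounded degree.

\end{document}
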